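# Permissible Passbands of Multivariate Filter Banks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the problem, going back to Chen and Vaidyanathan, of determining which ideal partitions of the frequency domain can be approached by critically sampled FIR filter banks with perfect reconstruction. For polygonal passbands in the plane, an arbitrary dilation matrix and complex coefficients, we prove two results. If only the analysis filters have to be selective, then every partition can be approached, with uniformly bounded FIR synthesis filters. For orthonormal banks we give a necessary and sufficient condition, in terms of loops of unitary matrices with prescribed zeros. We then show that no effective condition exists: in every dimension $d\ge2$ the problem is algorithmically undecidable, already for one fixed dilation matrix. This holds for real and for complex filters, and for orthonormal banks as well as for biorthogonal banks with both sides selective.

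MSC 42C40, 94A12, 03D35

## 1. Introduction

This paper is concerned with systems of multivariate trigonometric polynomials (FIR filter banks) which provide perfect reconstruction relative to a dilation matrix, and whose moduli are close to the characteristic functions of prescribed sets (passbands). The characteristic functions themselves provide perfect reconstruction under a simple tiling condition. The problem is to determine when they can be replaced by polynomials with arbitrarily small ripple and arbitrarily narrow transition bands.

Chen and Vaidyanathan [2] observed that this is not always possible, because an aliasing term which arises on the boundary of one band has to be cancelled by another band. The resulting pairing conditions, along edges and at vertices, are developed by Lin and Vaidyanathan [7]. The same obstruction governs the nonredundant directional wavelets of Durand [4] and of Yin and Daubechies [11]. These works provide obstructions, and constructions for particular partitions. As far as we know, no necessary and sufficient condition has been found. In [2], [7] the word *permissible* refers to the pairing conditions. We use it for the approximation property itself, which is made precise below.

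Section 2 contains the definitions and the known facts that we need. In Section 3 we pass from continuous banks to polynomial ones by means of the polyphase matrix, and compute the fundamental group of a set of invertible matrices with prescribed zeros.

Section 4 treats the plane, with complex coefficients. We show that there is no obstruction at all when only the analysis filters have to be selective (Theorem 5). Then we characterize the permissible partitions (Theorem 6), and describe a class for which the edge condition alone is sufficient.

In Section 5 we prove that permissibility is undecidable in every dimension $d\ge2$ (Theorem 9). The construction also shows that the pairing conditions are not sufficient, and that pairing at vertices is not necessary.

## 2. Notation and preliminary information

We write $\mathbb T^d=\mathbb R^d/\mathbb Z^d$. For a matrix $A$, $A^T$ is its transpose and $A^*$ its adjoint. Let $M$ be a $d\times d$ dilation matrix, that is, an integer matrix with all eigenvalues outside the closed unit disc. Put $m=|\det M|$ and $G=(M^T)^{-1}\mathbb Z^d/\mathbb Z^d$. This is a subgroup of $\mathbb T^d$ of order $m$.

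A *bank* is a system of continuous functions $t_1,\dots,t_m$ on $\mathbb T^d$. It is *polynomial* if they are trigonometric polynomials. It is *real* if $t_k(-x)=\overline{t_k(x)}$, which means that the Fourier coefficients are real. Its *modulation matrix* $T(x)=(t_k(x+g))_{k,g}$, with columns indexed by $g\in G$, satisfies
$$T(x+h)=T(x)\Pi_h,\qquad h\in G,\tag{1}$$
where $\Pi_h$ is the permutation matrix of translation by $h$. Conversely, every continuous solution of (1) is a modulation matrix. Two banks are *dual* if $T\tilde T^*\equiv I$; this is perfect reconstruction. A bank is *orthonormal* if $T$ is unitary.

Let $s_1,\dots,s_m$ represent $\mathbb Z^d/M\mathbb Z^d$. The matrix $W(x)=m^{-1/2}\big(e^{2\pi i(s_\nu,x+g)}\big)_{\nu,g}$ is unitary and satisfies (1). Hence
$$T(x)=A(M^Tx)\,W(x)\tag{2}$$
with a unique continuous matrix function $A$ on $\mathbb T^d$, the *polyphase matrix* (see [10], or [5, Section 2]). Any continuous $A$ defines a bank in this way. The bank is polynomial exactly when $A$ is, and real exactly when $A(-y)=\overline{A(y)}$.

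A *pattern* is a set $P$ of positions in a square matrix. We identify a permutation matrix with the pattern of its nonzero entries. By $GL(P)$ and $U(P)$ we denote the sets of invertible and of unitary complex matrices vanishing outside $P$. A pattern is a bipartite graph on the rows and columns, and its connected components are called *blocks*. If $P$ is a union of permutations, then each block is square and is again a union of permutations. A block is *full* if it contains all positions formed by its rows and columns.

An *ideal bank* is a system of sets $S_1,\dots,S_m\subset\mathbb T^d$, each a finite union of closed $d$-simplices, such that $(\chi_{S_k}(x+g))_{k,g}$ is a permutation matrix for almost every $x$. Its pattern at $x$ is
$$P(x)=\{(k,g):\ x+g\in S_k\}.$$
In these terms the *pairing condition* at $x$ says that no two columns of $P(x)$ have exactly one common row.

A bank is *$\varepsilon$-close* to the ideal bank if
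$$\big|\,|t_k(x)|-\chi_{S_k}(x)\big|\le\varepsilon\quad\text{whenever }\operatorname{dist}(x,\partial S_k)\ge\varepsilon,\qquad k=1,\dots,m.$$
For such a bank,
$$|T_{kg}(x)|\le\varepsilon\quad\text{if }(k,g)\notin P(y)\text{ for all }y\text{ with }|y-x|<\varepsilon.\tag{3}$$

An ideal bank is *permissible* if for every $\varepsilon>0$ some orthonormal polynomial bank is $\varepsilon$-close to it. It is *weakly permissible* if there is a constant $C$ such that for every $\varepsilon>0$ there are two dual banks, not necessarily polynomial, both bounded by $C$ and both $\varepsilon$-close to it. A permissible ideal bank is weakly permissible.

We shall use three known facts.

**Proposition A.** *A compact real algebraic subset of $\mathbb R^N$ is a retract of one of its neighbourhoods.*

This follows from the triangulation theorem, see [1, Chapter 9].

**Proposition B.** *Let $f$ be an irreducible polynomial on $\mathbb C^N$. The fundamental group of $\{f\ne0\}$ is generated by the conjugates of any one meridian, that is, of the boundary of a small disc which meets $\{f=0\}$ transversally at a smooth point.*

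See [3, Chapter 4].

The *clique complex* of a graph is the set of probability vectors on its vertices whose supports consist of pairwise adjacent vertices.

**Proposition C.** *There is a finite connected graph with a vertex $o$ such that no algorithm decides whether a closed edge path starting at $o$ is contractible in the clique complex.*

This is the Novikov–Boone theorem [9, Chapter 12]. Indeed, every finitely presented group is the fundamental group of a finite simplicial complex, and the barycentric subdivision of such a complex is the clique complex of its graph of edges.

## 3. Auxiliary results

The first lemma rests on the argument of Pressley and Segal for the density of polynomial loops [8, Proposition 3.5.3]. Loop groups were applied to the approximation of univariate filters by Lawton [6].

**Lemma 1.** *Let $d\le2$, and let $\{t_k\}$, $\{\tilde t_k\}$ be dual banks with $|\det T|\equiv1$. Then $|t_k|$ and $|\tilde t_k|$ can be approximated uniformly by the moduli of the filters of two dual polynomial banks. If $\{t_k\}$ is orthonormal, or orthonormal and real, the approximating bank can be chosen with the same properties.*

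**Proof.** Divide the first row of the matrix $A$ in (2) by $\det A$. This changes neither the moduli of the filters nor the properties in question. So we may assume that $A$ takes values in $H=SL(m,\mathbb C)$, or in $H=SU(m)$ in the orthonormal case.

Let $\mathcal L$ be the group of continuous maps $\mathbb T^d\to H$. In the real case we take only the maps with $A(-y)=\overline{A(y)}$. The polynomial maps form a subgroup. We have to show that its closure $\mathcal L_0$ is $\mathcal L$.

The group $H$ is connected and $\pi_1(H)=\pi_2(H)=0$, so $\mathcal L$ is path connected. In the real case the homotopy is constructed as follows. At the points of $\{0,\frac12\}^d$ the values of $A$ lie in $SO(m)$, and we join them to $I$ inside $SO(m)$. The other cells of the grid with these vertices are interchanged in pairs by $y\mapsto-y$. We extend the homotopy over one cell of each pair, and to the other by symmetry.

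Hence $\mathcal L$ is generated by the maps $e^X$ with $X$ in its Lie algebra. By the product formulas for $e^{X+Y}$ and $e^{[X,Y]}$, those $X$ for which $e^{\theta X}\in\mathcal L_0$ for all $\theta\in\mathbb R$ form a closed Lie subalgebra.

Let $E_{jk}$ be the matrix units, $j\ne k$, and let $\mu(y)=c\,e^{2\pi i(n,y)}$, where $n\in\mathbb Z^d$ and $c$ is a constant, real in the real case. For $H=SL(m,\mathbb C)$ the subalgebra contains $\mu E_{jk}$, and for $H=SU(m)$ it contains $\mu E_{jk}-\bar\mu E_{kj}$, since the exponentials of these elements are polynomial. Taking commutators, we see that it contains $\mu(E_{jj}-E_{kk})$ in the first case and $(\mu-\bar\mu)(E_{jj}-E_{kk})$ in the second. These elements span all polynomials in the Lie algebra, and the polynomials are dense by Fejér's theorem. ◇

**Lemma 2.** *Let $B$ be a connected pattern which is a union of permutations. A loop in $GL(B)$ is contractible if and only if its determinant has winding number zero. If $B$ is full, the same holds in $U(B)$.*

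**Proof.** The last statement is the standard description of the fundamental group of a unitary group.

Let $f$ be the determinant, regarded as a polynomial in the entries belonging to $B$. We recall the proof of Frobenius' observation that $f$ is irreducible. Every variable occurs in $f$, and $f$ is a linear form in the variables of each row and of each column. So in a factorization of $f$ all variables of a row, or of a column, occur in one and the same factor and not in the other. Since $B$ is connected, one factor is constant.

Fix a variable $u$ and write $f=\alpha u+\beta$, where $\alpha\not\equiv0$ and $\beta$ depend on the other variables. The set $X=\{f\ne0,\ \alpha\ne0\}$ is obtained from $GL(B)$ by removing a proper analytic subset, so $\pi_1(X)\to\pi_1(GL(B))$ is onto. Using $f$ as a coordinate instead of $u$, we have
$$X\cong(\mathbb C\setminus\{0\})\times\{\alpha\ne0\}.$$
The generating loop of the first factor is a meridian. It is central in $\pi_1(X)$, and hence in $\pi_1(GL(B))$. By Proposition B it generates the latter group. Its determinant has winding number one. ◇

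## 4. Ideal banks in the plane

In this section $d=2$ and $M$ is arbitrary. Given an ideal bank, fix a $G$-invariant triangulation of $\mathbb T^2$ in which every $S_k$ is a union of triangles, and which is so fine that it induces a triangulation of $\mathbb T^2/G$. On each open cell $c$ (triangle, edge or vertex) the pattern $P(x)$ has a constant value $P_c$. For a triangle $\Delta$ it is a permutation $\sigma_\Delta$. In general, $P_c$ is the union of $\sigma_\Delta$ over the triangles containing $c$.

### 4.1 Systems of paths

Let $\mathcal G$ stand for $GL$ or $U$. A *$\mathcal G$-system* assigns to every ordered pair of triangles $\Delta,\Delta'$ with a common edge $e$ a path $\gamma_{\Delta\Delta'}$ in $\mathcal G(P_e)$ from $\sigma_\Delta$ to $\sigma_{\Delta'}$. We require that $\gamma_{\Delta'\Delta}$ be the reversed path, and that $\gamma_{\Delta+h,\Delta'+h}=\gamma_{\Delta\Delta'}\Pi_h$ for $h\in G$.

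Going around a vertex $v$ counterclockwise, we obtain a loop $\gamma_v$ in $\mathcal G(P_v)$. The system is *flat* if every $\gamma_v$ is contractible in $\mathcal G(P_v)$.

**Lemma 3.** *Suppose that a flat $\mathcal G$-system exists. Then there is a compact set $K$ of invertible matrices, unitary if $\mathcal G=U$, with the following property. For every $\varepsilon>0$ there is a bank such that $T(x)\in K$ and $|\det T(x)|=1$ for all $x$, and $|t_k(x)|=\chi_{S_k}(x)$ whenever $\operatorname{dist}(x,\partial S_k)\ge\varepsilon$.*

**Proof.** All choices are made for one cell of each $G$-orbit and transferred to the others by (1).

Multiply each block of each path by a positive function so that the determinant of the block has modulus one. This does not change the endpoints or the homotopy class of the path. Extend each $\gamma_v$ to a map of a disc into $\mathcal G(P_v)$, and normalize the blocks of $P_v$ in the same way. The boundary values are not affected. Let $K$ be the union of the images of all these maps.

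Choose small disjoint discs around the vertices, and narrow disjoint strips along the parts of the edges outside the discs. The radii and widths are taken less than $\varepsilon$. On the remaining part of a triangle $\Delta$ put $T=\sigma_\Delta$. Across each strip let $T$ run through the corresponding path. On the boundary of the disc around $v$ we obtain a parametrization of $\gamma_v$, and we fill it by the chosen extension. The resulting function is continuous, takes values in $K$, and satisfies (1).

For every $x$ there is $y$ with $|y-x|<\varepsilon$ such that $T(x)$ vanishes outside $P(y)$ and has a determinant of modulus one on each block of $P(y)$. Let $\operatorname{dist}(x,\partial S_k)\ge\varepsilon$. If $x\notin S_k$, then $(k,0)\notin P(y)$, so $t_k(x)=0$. If $x\in S_k$, then $y$ is an interior point of $S_k$. In this case $(k,0)$ alone forms a block of $P(y)$, so $|t_k(x)|=1$. ◇

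**Lemma 4.** *If a $\mathcal G$-system exists, then there is one for which the determinant of every block of every loop $\gamma_v$ has winding number zero.*

**Proof.** Consider the following graph. Its nodes are the pairs $(v,B)$, where $B$ is a block of $P_v$. Its links are the pairs $(e,b)$, where $b$ is a block of $P_e$. If $e$ has ends $v,v'$, the link $(e,b)$ joins the nodes $(v,B)$ and $(v',B')$ for which $b\subset B$ and $b\subset B'$. The group $G$ acts freely on nodes and links, and we pass to the quotient graph.

To the link $(e,b)$, directed from $v$ to $v'$, assign the increment of $\frac1{2\pi}\arg\det$ of the block $b$ along the path which crosses $e$ counterclockwise around $v$. This number changes sign with the direction of the link.

Along the path crossing $e$, the determinant of the block $B$ is, up to a constant sign, the product of the determinants of the blocks $b\subset B$. So the winding number $n(v,B)$ is the sum of the numbers assigned to the links leaving $(v,B)$. Consequently, the integers $n(v,B)$ have sum zero over each connected component of the graph.

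Using a spanning tree in each component, we find integers $l$ on the directed links, changing sign with the direction, whose sum over the links leaving $(v,B)$ is $-n(v,B)$. For each link, multiply one row of the block $b$ in the corresponding path by $e^{2\pi il\tau}$, where $\tau\in[0,1]$ is the parameter. The new system has the required property. ◇

### 4.2 The case of selective analysis filters

**Theorem 5.** *For every ideal bank in the plane there is a constant $C$ with the following property. For every $\varepsilon>0$ there are dual polynomial banks $\{t_k\}$ and $\{\tilde t_k\}$, bounded by $C$, such that $\{t_k\}$ is $\varepsilon$-close to the ideal bank.*

**Proof.** The set $GL(P_e)$ is the complement of a hypersurface in a complex linear space, so it is path connected. Hence a $GL$-system exists. Since $GL(P_v)$ is the product of the sets $GL(B)$ over the blocks of $P_v$, the system provided by Lemma 4 is flat by Lemma 2. The banks given by Lemma 3 and their duals are bounded independently of $\varepsilon$, because $K$ is compact. It remains to apply Lemma 1. ◇

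### 4.3 The orthonormal case

For a cell $c$, denote by $\hat c$ the closed dual cell in the barycentric subdivision. It is a point, an arc or a disc when $c$ is a triangle, an edge or a vertex, respectively. In a neighbourhood of $\hat c$ we have $P(x)\subset P_c$.

**Theorem 6.** *An ideal bank in the plane is permissible if and only if it has a flat $U$-system.*

**Proof.** Sufficiency follows from Lemmas 3 and 1.

Conversely, let $T$ be the modulation matrix of an $\varepsilon$-close orthonormal bank. By (3) and the compactness of the unitary group,
$$\max_{x\in\hat c}\operatorname{dist}\big(T(x),U(P_c)\big)\to0\qquad(\varepsilon\to0).$$
Let $r_c$ be a retraction of a neighbourhood of $U(P_c)$ in the space of all matrices onto $U(P_c)$ (Proposition A). For small $\varepsilon$ we construct a continuous solution $T'$ of (1) with $T'(\hat c)\subset U(P_c)$ for all $c$. We proceed by induction on the dimension of $\hat c$, treating one cell of each orbit.

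At the point $\hat\Delta$ put $T'=r_\Delta(T)$. Suppose that $T'$ is defined on the boundary of $\hat c$, and that $T'-T\to0$ there as $\varepsilon\to0$. These boundary values lie in $U(P_c)$. Extend $T'-T$ to a function $D$ on $\hat c$ with the same uniform norm, and put $T'=r_c(T+D)$. For small $\varepsilon$ this is well defined and agrees with the boundary values, and again $T'-T\to0$.

The set $U(\sigma_\Delta)$ is a torus, so it contains a path from $\sigma_\Delta$ to $T'(\hat\Delta)$. We choose these paths in accordance with (1). Let $\gamma_{\Delta\Delta'}$ consist of the path for $\Delta$, the restriction of $T'$ to $\hat e$, and the reversed path for $\Delta'$. Then $\gamma_v$ is freely homotopic in $U(P_v)$ to the restriction of $T'$ to the boundary of $\hat v$, which is contractible. ◇

The next statement is the edge condition of [2], [7], in our setting.

**Proposition 7.** *If an ideal bank is weakly permissible, then*
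$$(\sigma_{\Delta'}\sigma_\Delta^{-1})^2=I\quad\text{for all triangles }\Delta,\Delta'\text{ with a common edge.}\tag{4}$$

**Proof.** If (4) fails at an edge $e$, then some block of $P_e$ is a cycle with at least three rows. Take one of its rows $k$, with $(k,g)\in\sigma_\Delta$ and $(k,g')\in\sigma_{\Delta'}$. The columns $g$ and $g'$ have no other common row in $P_e$.

For bounded $\varepsilon$-close dual banks put $p=T_{kg}\overline{\tilde T_{kg}}$ and $p'=T_{kg'}\overline{\tilde T_{kg'}}$. On $\hat e$, the identities $T\tilde T^*=\tilde T^*T=I$ and (3) give
$$p+p'=1+O(\varepsilon),\qquad T_{kg}\overline{\tilde T_{kg'}}=O(\varepsilon).$$
Hence $p(1-p)=O(\varepsilon)$. But $p=1+O(\varepsilon)$ at one end of $\hat e$, and $p=O(\varepsilon)$ at the other. For small $\varepsilon$ this contradicts the continuity of $p$. ◇

**Corollary 8.** *Suppose that all blocks of all the patterns $P_v$ are full. Then permissibility, weak permissibility and condition (4) are equivalent.*

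**Proof.** Under (4), each $U(P_e)$ is a product of copies of $U(1)$ and $U(2)$, so a $U$-system exists. By Lemmas 4 and 2 there is a flat one. Now use Theorem 6 and Proposition 7. ◇

**Example.** If $m=2$, every ideal bank is permissible. If $M=3I$ and the passbands are the nine squares $[-\frac16,\frac16]^2+g$, $g\in G$, then (4) fails. So the analysis and synthesis filters cannot both be selective and bounded. By Theorem 5, the analysis filters alone can be made arbitrarily selective, with all filters bounded.

## 5. Undecidability

An ideal bank is *rational* if its simplices have rational vertices, and *symmetric* if $S_k=-S_k$ for all $k$.

**Theorem 9.** *There is an odd integer $q$ such that the following holds for every $d\ge2$ and $M=qI$. From a closed edge path $w$ as in Proposition C one can compute a rational symmetric ideal bank $\mathcal S_w$ such that:*

*(a) if $w$ is contractible, then for every $\varepsilon>0$ some real orthonormal polynomial bank is $\varepsilon$-close to $\mathcal S_w$;*

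*(b) if $w$ is not contractible, then $\mathcal S_w$ is not weakly permissible.*

*Consequently, no algorithm decides whether a rational ideal bank is permissible, or whether it is weakly permissible. The same is true if the filters are required to be real.*

We begin with two lemmas. The first places a given loop of permutations around a vertex of an ideal bank. The second encodes $w$ by such a loop.

### 5.1 The ideal bank associated with a loop

Let $q\ge3$ be odd. We start from a univariate cosine modulated bank, cf. [10]. Put $\beta_k=k/(2q)$. The sets $\{\beta_k\le|x|\le\beta_{k+1}\}$, $k=0,\dots,q-1$, form an ideal bank for the dilation $q$, which we call the *standard* one.

For small $\eta>0$ choose a real continuous function $c$ on $[-\eta,\eta]$ with $c(-\eta)=1$ and $c(y)^2+c(-y)^2=1$. On $[0,\frac12]$ put $f_k=i^k\chi_{[\beta_k,\beta_{k+1}]}$, except that
$$f_{k-1}(\beta_k+y)=i^{k-1}c(y),\qquad f_k(\beta_k+y)=i^kc(-y)\qquad(|y|\le\eta,\ 1\le k\le q-1).$$
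Extend these functions by $f_k(-x)=\overline{f_k(x)}$. They are continuous on $\mathbb T$ because $q$ is odd. Their modulation matrix is unitary. Indeed, its blocks are single entries of modulus one and the unitary matrices
$$\begin{pmatrix}i^{k-1}c(y)&(-i)^{k-1}c(-y)\\ i^kc(-y)&(-i)^kc(y)\end{pmatrix},$$
which correspond to the points $\pm\beta_k+y$. So $\{f_k\}$ is a real orthonormal bank.

Now let $d=2$, $M=qI$, $m=q^2$, and take the tensor square of the standard ideal bank. On $\Omega=(0,\frac1{2q})^2$ its pattern is a constant permutation. We number the columns so that this permutation is $I$. The sets $\pm\Omega+g$, $g\in G$, are pairwise disjoint.

Let $\sigma_0,\dots,\sigma_L$ be permutation matrices of order $m$ with $\sigma_0=\sigma_L=I$, and let $P$ be their union. Choose rational affine coordinates $(u_1,u_2)$ in which the rectangle $Q=[-2,2]\times[-1,L]$ lies in $\Omega$. For $|u_1|<1$ put
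$$\rho=1-|u_1|,\qquad\lambda=u_2/\rho.$$
Replace the permutation $I$ by $\sigma_l$ on the polygon
$$\{|u_1|<1,\ |\lambda-l|<\tfrac12\},\qquad l=1,\dots,L-1.$$
This redefines the passbands on $\Omega+G$. Redefine them on $-\Omega+G$ by symmetry, and take closures. We obtain a rational symmetric ideal bank $\mathcal S(\sigma_0,\dots,\sigma_L)$. Its pattern is contained in $P$ throughout $\Omega$, and equals $P$ at the two *tips* $(u_1,u_2)=(\pm1,0)$.

A loop $\gamma:[0,L]\to U(P)$ is *adapted* if $\gamma(l)=\sigma_l$ and $\gamma([l-1,l])\subset U(\sigma_{l-1}\cup\sigma_l)$ for all $l$.

**Lemma 10.** *If some adapted loop is contractible in $U(P)$, then for every $\varepsilon>0$ some real orthonormal polynomial bank is $\varepsilon$-close to $\mathcal S(\sigma_0,\dots,\sigma_L)$.*

**Proof.** Let $F:[0,L]\times[0,1]\to U(P)$ be continuous, with $F(\cdot,1)=\gamma$ and $F=I$ on the other three sides. Let $\phi:[0,L]\to[0,L]$ be continuous and nondecreasing, with $\phi(\lambda)=l$ for $|\lambda-l|\le\frac12-\eta$, $l=0,\dots,L$. Put
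$$V=F\big(\phi(\lambda),\min\{1,\rho/\eta\}\big)\quad\text{for }|u_1|<1,\ 0\le\lambda\le L,$$
and $V=I$ on the rest of $Q$. The function $V$ is continuous, also at the tips, and $V=I$ on $\partial Q$.

For small $\eta$, the modulation matrix of the bank $\{f_j(x_1)f_k(x_2)\}$ is a constant diagonal matrix $T_0$ on $Q$. Replace it there by $VT_0$. This redefines the filters on $Q+G$, and we redefine them on $-Q+G$ by $t_k(-x)=\overline{t_k(x)}$. The result is a real orthonormal bank.

Where $\rho\ge\eta$, every nonzero entry of $V$ belongs to the pattern of the ideal bank at a point at distance $O(\eta)$, because $\gamma$ is adapted. The points with $0<\rho<\eta$ and $0\le\lambda\le L$ are at distance $O(\eta)$ from a tip, where the pattern is $P$. Thus $t_k$ vanishes outside an $O(\eta)$-neighbourhood of $S_k$. Since $\sum_k|t_k|^2=1$, we have $|t_k|=\chi_{S_k}$ outside an $O(\eta)$-neighbourhood of $\partial S_k$. Lemma 1 completes the proof. ◇

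### 5.2 The pattern associated with a graph

Consider a finite connected graph with vertex set $\mathcal V$, nonempty edge set $\mathcal E$, a distinguished vertex $o$ and clique complex $\Sigma$. Choose an odd $q$ with $m=q^2\ge6|\mathcal E|+1$.

We label $|\mathcal V|$ of the $m$ rows by the vertices and call them *main*. The other rows are *auxiliary*. Among the columns we single out one, labelled $0$, and disjoint sets $C_e$, $e\in\mathcal E$, of six further columns each. The pattern $P$ is defined as follows.

- A main row $j$ contains column $0$ and the columns of all $C_e$ with $j\in e$.
- An auxiliary row contains all columns except $0$.

Thus two distinct nonadjacent vertices have only column $0$ in common. Fix pairwise distinct columns
$$a_e,b_e\in C_e\quad(e\in\mathcal E),\qquad a_j,b_j\in\bigcup_{e\ni j}C_e\quad(j\in\mathcal V).$$

In a permutation $\sigma\subset P$, column $0$ is occupied by a main row, which we call the *position* of $\sigma$. We call $\sigma$ *normal* if every other main row $j$ occupies column $a_j$. A *move* is an interchange of two rows which leads to another permutation in $P$. A move either keeps the position or changes it to an adjacent vertex.

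Call a column *free* if it is occupied by an auxiliary row. A main row which does not occupy column $0$ can be shifted, by one move, to any free column allowed for it. Let $e=jk$ be an edge, and take a normal permutation with position $j$. The three moves
$$\text{shift $k$ to }a_e,\qquad\text{interchange $j$ and }k,\qquad\text{shift $j$ to }a_j\tag{5}$$
lead to a normal permutation with position $k$.

Any two permutations in $P$ are connected by moves. Indeed, each $C_e$ always contains free columns, so any of its columns can be made free by a shift inside $C_e$. Hence the main rows other than the position can be brought to their columns $a_j$ one after another. After that, (5) changes the position at will, and the auxiliary rows can be permuted arbitrarily. The same operations show that every entry of $P$ belongs to some permutation in $P$.

Fix a normal permutation with position $o$, and number the columns so that it is $I$. Fix also a sequence of moves from $I$ which visits all permutations in $P$. We call it the *tour*.

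**ALGORITHM**

**Input:** a closed edge path $w$ starting at $o$.

**Output:** permutations $\sigma_0=I,\sigma_1,\dots,\sigma_L=I$ whose union is $P$.

**Step 1.** Perform the tour, and then retrace it back to $I$.

**Step 2.** Perform (5) for each edge of $w$ in turn.

**Step 3.** Return to $I$ by interchanges of auxiliary rows.

The positions of $\sigma_0,\dots,\sigma_L$ form an edge path, with pauses, which is homotopic to $w$.

**Lemma 11.** *If $w$ is contractible in $\Sigma$, then the output of the algorithm has an adapted loop which is contractible in $U(P)$.*

**Proof.** Realize each move, in the two rows and two columns involved, by the path
$$\begin{pmatrix}\cos\theta&-e^{2i\theta}\sin\theta\\ \sin\theta&e^{2i\theta}\cos\theta\end{pmatrix},\qquad0\le\theta\le\frac\pi2 .$$
If column $0$ is involved, it is taken as the first column. In the second half of Step 1 use instead the reversed paths of the first half. Then Step 1 contributes a contractible loop. Let $\gamma(\tau)$ be the loop given by Steps 2 and 3.

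Let $Y$ be the set of $|\mathcal V|\times m$ matrices which have orthonormal rows, vanish outside the main rows of $P$, and have a unit vector as column $0$. Any unitary completion of a matrix from $Y$ has zeros in the auxiliary rows of column $0$, and so belongs to $U(P)$. Therefore the map $U(P)\to Y$ which keeps the main rows is a fibre bundle with fibre $U(m-|\mathcal V|)$. It is the restriction to $Y$ of the usual bundle over the Stiefel manifold.

The image of $\gamma$ in $Y$ has the form $(\xi(\tau),R(\tau))$, where $\xi$ is column $0$. Here $\xi_j=\sqrt{p_j}$, and $p(\tau)\in\Sigma$ runs along $w$. The matrix $R$ vanishes outside the columns $a_e$, $a_j$, and
$$RR^*=I-\xi\xi^T.$$

For an arbitrary $p\in\Sigma$, again with $\xi_j=\sqrt{p_j}$, define a matrix $Z(p)$ of the same size as $R$. Let $\mathbf e_j$ be the unit vectors of $\mathbb R^{\mathcal V}$, and orient the edges arbitrarily.

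- For $e=jk$, column $b_e$ is $\xi_k\mathbf e_j-\xi_j\mathbf e_k$.
- Column $b_j$ is $\big(\sum_kp_k\big)^{1/2}\mathbf e_j$, the sum being over the vertices $k\ne j$ not adjacent to $j$.
- The other columns are zero.

The diagonal entries of $ZZ^*$ are $\sum_{k\ne j}p_k=1-p_j$. For adjacent $j,k$ the entry is $-\xi_j\xi_k$. For distinct nonadjacent $j,k$ it is $0$, and then also $\xi_j\xi_k=0$, because $p\in\Sigma$. Thus $ZZ^*=I-\xi\xi^T$, and $p\mapsto(\xi,Z(p))$ is a continuous map $\Sigma\to Y$.

The matrices $R$ and $Z$ use disjoint sets of columns. Hence
$$\big(\xi(\tau),\ \cos\theta\,R(\tau)+\sin\theta\,Z(p(\tau))\big),\qquad0\le\theta\le\frac\pi2,$$
is a homotopy of loops in $Y$. It ends with the image of the contractible loop $p(\tau)$. So the image of $\gamma$ in $Y$ is contractible.

By the exact sequence of the bundle, $\gamma$ is homotopic to a loop in the fibre through $I$. The fundamental group of this fibre is generated by the loop which multiplies one auxiliary row of $I$ by $e^{2\pi i\tau}$. This loop lies in $U(\sigma_0)$. Inserting a suitable power of it at the beginning of the first path, we obtain a contractible adapted loop. ◇

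### 5.3 Proof of Theorem 9

Take the graph of Proposition C, and choose $q$ as in Subsection 5.2. For $d=2$ put $\mathcal S_w=\mathcal S(\sigma_0,\dots,\sigma_L)$, where $\sigma_0,\dots,\sigma_L$ is the output of the algorithm. For $d>2$ take the tensor product of this ideal bank with $d-2$ standard ones.

For $d=2$, statement (a) follows from Lemmas 10 and 11. For $d>2$ we take tensor products with the real polynomial approximations of $\{f_k\}$ provided by Lemma 1.

To prove (b), assume that $\mathcal S_w$ is weakly permissible, with a constant $C\ge1$. We show that $w$ is contractible. Now $m=q^d$. Consider the rectangle
$$Q_-=[-2,0]\times[-1,L]\subset Q,$$
placed at $x_3=\dots=x_d=\frac1{4q}$ if $d>2$. Near $Q_-$ the pattern of $\mathcal S_w$ is a direct sum of $q^{d-2}$ copies of the planar pattern. The labels of rows and columns below refer to one fixed copy.

Let $T$, $\tilde T$ belong to $\varepsilon$-close dual banks bounded by $C$. We take $\varepsilon<1/(2m^2C)$, and so small that (3) is applicable on $Q_-$ and on each of the finitely many parts of its boundary considered below. For $x\in Q_-$ put
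$$p_j(x)=T_{j0}(x)\overline{\tilde T_{j0}(x)},\qquad j\in\mathcal V.$$
From $\tilde T^*T=I$ and (3) we get $\big|1-\sum_jp_j\big|\le m\varepsilon^2<\frac12$. Hence
$$\max_j|p_j|>\frac1{2m}.\tag{6}$$

Let $j\ne k$ be nonadjacent. In the identity $\sum_cT_{jc}\overline{\tilde T_{kc}}=0$, every term with $c\ne0$ has a factor of modulus at most $\varepsilon$. So $|T_{j0}\tilde T_{k0}|\le mC\varepsilon$, and the same holds with $j$ and $k$ interchanged. Therefore
$$|p_jp_k|\le(mC\varepsilon)^2<\frac1{4m^2}.\tag{7}$$

By (6), the vector with coordinates $\max\{|p_j(x)|-\frac1{2m},\,0\}$ is not zero. By (7), its support consists of pairwise adjacent vertices. Dividing it by the sum of its coordinates, we obtain a continuous map
$$\Phi:Q_-\to\Sigma .$$

It remains to identify $\Phi$ on $\partial Q_-$. If $(j,0)$ does not belong to the pattern near $x$, then $|p_j(x)|\le\varepsilon^2$, and so $\Phi_j(x)=0$. This has three consequences.

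- Near the point $(0,l)$ the pattern is $\sigma_l$. So $\Phi(0,l)$ is the position of $\sigma_l$.
- Near the segment $\{0\}\times[l-1,l]$ the pattern is contained in $\sigma_{l-1}\cup\sigma_l$. So $\Phi$ maps this segment into the edge, or the vertex, spanned by the two positions.
- Near the rest of $\partial Q_-$ the pattern is $I$. So $\Phi=o$ there.

Thus the restriction of $\Phi$ to $\partial Q_-$ is homotopic to the path of positions, and hence to $w$. It extends to $Q_-$, so $w$ is contractible. This proves (b).

The last statement of the theorem follows from (a), (b) and Proposition C. ◇

**Example.** The planar ideal banks $\mathcal S_w$ satisfy the pairing condition at every point. Away from the tips and their images, all blocks of the patterns are full. At a tip, two columns different from $0$ share all auxiliary rows, while column $0$ shares two rows or none with any other column.

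Now take for the graph a cycle of length four, so that $q=5$ is allowed, and let $w$ go once around it. The proof of (b) applies to any graph. We obtain an ideal bank for $M=5I$ which satisfies the pairing condition everywhere and is not weakly permissible.

In the opposite direction, take $q=3$ and the loop of permutations $I,(12),I,(23),I$. Going back and forth along each of the two transpositions gives a contractible adapted loop. So the associated ideal bank is permissible by Lemma 10. At its tips, however, columns $1$ and $3$ have exactly one common row.
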